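# Exact crystallography and superfluid anisotropy of a Rydberg-dressed Bose gas in a deep square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Gross–Pitaevskii ground states of a Rydberg-dressed Bose gas in a deep square lattice, for noncritical blockade radii up to $\sqrt2$ lattice constants. The full interaction tail is kept and no unit cell is assumed. Above a finite depth, independent of the system size, the ground state is an exactly periodic crystal. It occupies all, one half or one quarter of the wells, with limiting phase boundaries at $r_c\approx0.87$ and $r_c\approx1.22$. We also obtain the tunneling exponents of the superfluid-fraction tensor. The first two crystals are isotropic. The third is rhombic, its principal axes are the lattice axes, and its anisotropy parameter tends exponentially to one.

---

A soft-core repulsion can make a condensate break into droplets that remain phase coherent [1]. Rydberg dressing provides such a repulsion [2] and has been realized in an optical lattice [3]. The droplets must then reconcile their preferred spacing with the positions of the wells. Hsueh, Wu and Tsubota [4] simulated this competition on the square lattice with the Gross–Pitaevskii (GP) equation. At strong confinement they found single crystals in which a fraction $\nu=1$, $1/2$ or $1/4$ of the wells is occupied.

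The superfluid response of such a crystal is a tensor, which in mean-field theory follows from a variational principle for the phase [5]. It has been calculated for two-dimensional supersolids and optical potentials [6], and its anisotropy has been measured in modulated condensates [7]. To evaluate it, one must first know which crystal forms.

Later work on this selection problem has been largely numerical. It includes dipolar supersolids in lattices [8], searches over finite unit cells [9], and the quarter-filled "star" order of hard-core models [10]. On the rigorous side, Lewin and Nam [11] proved that the nonlocal GP model without a lattice has a phase transition, leaving periodicity open. Kennedy and Watson [12] found ground states of square-lattice gases at prescribed filling, with occupations zero or one and hierarchically ordered couplings. Recent crystallization theorems in the plane [13] concern point particles without a substrate. None of these results covers the present model, where the occupations are continuous and the gas chooses its own filling.

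In this Letter we prove that the three crystals of Ref. [4] are global minimizers of the continuum model, locate their boundaries in the deep-lattice limit, and exclude every competing structure. We then derive their superfluid tensors. The results also correct two statements of Ref. [4] about the $\nu=1/4$ phase.

We use the lattice constant as the unit of length and set $\hbar$ and the atomic mass to one. For $L$-periodic $\psi$ with mean density one, the energy is

$$E[\psi]=\int_{[0,L]^2}\Big(\tfrac12|\nabla\psi|^2+V|\psi|^2+\tfrac12\Phi|\psi|^2\Big),\qquad \Phi=\alpha\,w*|\psi|^2,$$

$$V(r)=\frac{V_0}{2}(\sin^2\pi r_1+\sin^2\pi r_2),\qquad w(r)=\frac1{b+|r|^6},\qquad b=r_c^6 .$$

The three crystals occupy the sublattices

$$\Lambda_1=\mathbb Z^2,\qquad \Lambda_2=\{x\in\mathbb Z^2:x_1+x_2\text{ even}\},\qquad \Lambda_4=\mathbb Z(2,0)+\mathbb Z(1,2).$$

Define $e_m=m\sum_{x\in\Lambda_m}w(x)$.

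**Theorem 1.** *On $0<b\le8$, the equation $e_1=e_2$ has a single root $b_1\in(0.432,0.433)$, and $e_2=e_4$ has a single root $b_2\in(3.29,3.30)$. Assign $m$ as follows.*

| Range | $m=1/\nu$ | Crystal | Degeneracy |
|---|---|---|---|
| $0<b<b_1$ | 1 | square | 1 |
| $b_1<b<b_2$ | 2 | checkerboard | 2 |
| $b_2<b\le8$ | 4 | rhombic | 8 |

*For every $\alpha>0$ and every $b$ in these ranges there is a finite $V_*$, locally bounded in $b$, such that the following holds for $V_0\ge V_*$. There is a function $\psi_*>0$, invariant under every symmetry of $\mathbb Z^2$ that preserves $\Lambda_m$, including translations. For every $L\in4\mathbb N$, the minimizers of $E$ are exactly the images of $\psi_*$ under the symmetries of $\mathbb Z^2$, times constant phases. As $V_0\to\infty$, $\psi_*^2$ converges weakly to point masses $m$ on $\Lambda_m$.*

We first solve the problem at infinite depth, with a stability estimate (Lemmas 1–4), and then restore the kinetic energy. Throughout, $C$ and $\kappa$ denote positive constants independent of $L$ and $V_0$.

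At infinite depth a state is a periodic array of well occupations $n_x\ge0$ with site average $\langle n\rangle=1$. Replacing the period by a multiple, we may take it to be large. The energy per site is $\alpha\mathcal E/2$, where

$$\mathcal E=\sum_y w(y)\langle n_xn_{x+y}\rangle=\sum_kS(k)\hat w(k),$$

with $S(k)=|\langle n_xe^{-ik\cdot x}\rangle|^2$ and $\hat w(k)=\sum_xw(x)e^{ik\cdot x}$. A *pattern* is an image of $m\mathbf 1_{\Lambda_m}$ under a lattice symmetry. It has $\mathcal E=e_m$.

Let $\gamma_{jl}$ be $\langle n_xn_{x+y}\rangle$ averaged over the rotations and reflections of $y=(j,l)$. Let $P_x$ be the mass in the plaquette $x+\{0,1\}^2$, and put $\varepsilon_x=P_x-4$ and $\xi_i=\cos k_i$. We use three nonnegative quantities:

$$\Pi=\tfrac14\langle\varepsilon^2\rangle=\gamma_{00}+2\gamma_{10}+\gamma_{11}-4=\sum_{k\ne0}S(k)(1+\xi_1)(1+\xi_2),$$

$$X=\gamma_{00}+\gamma_{10}-2=\tfrac12\sum_{k\ne0}S(k)(2+\xi_1+\xi_2),\qquad Y=\gamma_{00}-\gamma_{40}.$$

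The Fejér-type kernels $F_j(k)=[1-(-1)^j\cos jk]/(1+\cos k)$ satisfy $0\le F_j\le j^2$. Hence $(1-\cos2k_1)(1-\cos2k_2)$ and $(1-\cos4k_1)(1+\xi_2)$ are both at most $16(1+\xi_1)(1+\xi_2)$. Symmetrizing and summing against $S$ gives

$$\gamma_{00}-2\gamma_{20}+\gamma_{22}\le16\Pi,\qquad Y\le\gamma_{41}+16\Pi. \tag{1}$$

The next lemma is the key step. It is saturated by both the checkerboard and the rhombic crystal.

**Lemma 1.** *Each of the quantities*

$$K_1=\gamma_{20}-2+8\Pi+16\gamma_{10},\qquad K_2=\gamma_{20}-2+3\Pi+6\gamma_{10}+9\gamma_{11}$$

*is at least $Y/288$.*

The usual linear-programming method [14], which uses only $\gamma\ge0$ and $S\ge0$, cannot prove this. Indeed, combine the correlations of $2\cdot\mathbf 1_{\Lambda_2}$, $4\cdot\mathbf 1_{\Lambda_4}$ and $4\cdot\mathbf 1_{2\mathbb Z^2}$ with weights $\frac23,\frac23,-\frac13$. Both positivity conditions hold, yet $K_1=-\frac23$.

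*Proof.* We begin with the mass-transfer argument of Motzkin and Straus [15]. The quadratic function $K_1-Y/288$ has on-site kernel $8-\frac1{288}$ and nearest-neighbor kernel $8$. It is therefore strictly concave under a transfer of mass between neighbors, so a minimizer has no two adjacent occupied sites. For $K_2$ the on-site kernel is $3-\frac1{288}$, while the nearest and diagonal kernels equal $3$. Diagonal neighbors are then excluded too. It suffices to treat such configurations. Each plaquette is empty, single or double, according to its number of occupants.

A *window* is the union of two plaquettes sharing an edge. Write its occupations as

$$\begin{pmatrix}n_1&n_2&n_3\\ n_4&n_5&n_6\end{pmatrix}.$$

The sum of $2(n_1n_3+n_4n_6)$ over windows of both orientations is $8L^2\gamma_{20}$. Call a window *straight* if $n_1n_6=n_3n_4=0$. This is automatic when a middle site is occupied. For a straight window,

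$$2(n_1n_3+n_4n_6)=(n_1+n_4)^2+(n_3+n_6)^2-(\varepsilon-\varepsilon')^2,$$

where $\varepsilon,\varepsilon'$ belong to its two plaquettes. Credit each positive square to the plaquette containing its sites, and discard the other windows.

A double plaquette with occupants $n,n'$ receives $P^2+(n-n')^2$. A single plaquette $\{0,1\}^2$ with occupant at the origin receives $P^2$ for each of the sites $(2,1),(1,2)$ that is empty. If both are occupied, call the plaquette and the block $\{0,1,2\}^2$ *bad*, and likewise in the other orientations. A bad block has no further occupants, so the missing credit is

$$n_{00}^2=(\varepsilon_{00}-\varepsilon_{10}-\varepsilon_{01}+\varepsilon_{11})^2\le4\sum_{\rm block}\varepsilon^2 .$$

Every other plaquette receives $P^2+s$ with a surplus $s\ge0$. Set $s=0$ on bad plaquettes.

The negative squares and missing credits total at most $M\sum\varepsilon^2$, with $M=16$. To see this, charge $2\varepsilon^2$ to a plaquette for each straight window containing it, and $4\varepsilon^2$ for each bad block. A bad block has an empty center and no empty plaquette. Thus a plaquette lies in at most three bad blocks. It lies in three only if it is itself bad, and then only two of its four windows are straight. The charge never exceeds $16\varepsilon^2$.

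For $K_2$ we may take $M=6$. There are no double or bad plaquettes, and a window with an occupied middle site has $\varepsilon=\varepsilon'$. A single plaquette is therefore charged by at most two windows. Between a single and an empty plaquette we use $(\varepsilon-\varepsilon')^2\le3\varepsilon^2+\frac32\varepsilon'^2$.

Since $\langle P^2\rangle=16+4\Pi$, in both cases

$$\langle s\rangle\le8(\gamma_{20}-2)+4(M-1)\Pi. \tag{2}$$

We next bound $\gamma_{41}$. Suppose $(0,0)$ and $(4,1)$ are occupied. After a half-turn exchanging them, we may assume $n_{20}=0$. With $\varepsilon_j=\varepsilon_{j0}$,

$$\bar n:=\tfrac12(n_{00}+n_{41})=n_{21}+\tfrac12(\varepsilon_0-\varepsilon_1-\varepsilon_2+\varepsilon_3).$$

The Cauchy–Schwarz inequality applies in three cases.

- If $n_{21}=0$, then $\bar n^2\le\sum_{j=0}^3\varepsilon_j^2$.
- If $n_{2,-1}=0$, then $n_{21}=\varepsilon_1-\varepsilon_0-\varepsilon_{1,-1}+\varepsilon_{0,-1}$. Hence $\bar n^2\le3\sum\varepsilon^2$, summed over the six plaquettes involved.
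- Otherwise $(3,-1)$ is empty. The plaquette at $(2,0)$ then has $s=(n_{21}-n_{30})^2$, whether it is single or double. Also $n_{30}=\varepsilon_2-\varepsilon_1$. Hence $\bar n^2\le4(s+\sum_{j=0}^3\varepsilon_j^2)$.

Allowing for the half-turn, $n_{00}n_{41}\le\bar n^2$ is at most four times a fixed sum of two surpluses and eight squares $\varepsilon^2$. Averaging gives $\gamma_{41}\le8\langle s\rangle+128\Pi$. By (1) and (2),

$$Y\le36\langle s\rangle+144\Pi\le288\,(\gamma_{20}-2+M\Pi/2).\qquad\square$$

To handle the long-range tail, we expand $\hat w$ about the boundary of the Brillouin zone. Put

$$a_l=\sum_{j\in\mathbb Z}(-1)^jw(j,l),\qquad A(k)=\sum_{l\in\mathbb Z}a_l\cos lk,\qquad \omega=A(\pi)=e_2-e_1 .$$

Multiplying out $\sum w(j,l)[\cos jk_1-(-1)^j][\cos lk_2-(-1)^l]$ yields

$$\hat w(k)=A(k_1)+A(k_2)-\omega+(1+\xi_1)(1+\xi_2)R(k), \tag{3}$$

$$R(k)=4\sum_{j,l\ge1}(-1)^{j+l}w(j,l)F_j(k_1)F_l(k_2).$$

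The last term of (3) is zero on the zone boundary. We abbreviate

$$c=\tfrac12(e_4-e_2),\qquad a=a_2+a_6+a_{10}+\cdots,\qquad \tau=\sum_{l\ge4}l^2|a_l|.$$

Comparing $2\mathbb Z^2$ and $\Lambda_4$ row by row gives

$$\sum_{2\mathbb Z^2}w-\sum_{\Lambda_4}w=2a. \tag{4}$$

**Lemma 2.** *Let $0<b\le8$.*

*(i) $\tau<2\times10^{-5}$ and $0<a_3<5\times10^{-5}$. Both $a_2$ and $a$ lie between $0.0017$ and $0.00282-0.00009\,b$. Also $a_1\ge\frac1{b+1}-\frac2{b+8}+0.013$.*

*(ii) $\omega$ has the sign of $b_1-b$ and $c$ has the sign of $b_2-b$, with $b_1,b_2$ in the intervals of Theorem 1. Moreover $c\le\frac1b-\frac4{b+8}+0.052$, and $c>0.069$ for $b\le\frac52$.*

*(iii) Inside the zone, $R$ is bounded below by a constant $R_0>0$ with $R_0+c\ge\frac1b-0.0981+0.001\,b$. For $b\le3.3$, $R_0>0.19$.*

*Proof.* For $x\neq0$ write $w=|x|^{-6}-g$. On the shell $|x|^2=N$ the correction is

$$g_N=\frac{b}{N^3(b+N^3)}\le bN^{-6}.$$

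A superscript $0$ will refer to the kernel $|x|^{-6}$.

(i) Poisson summation gives

$$a_l^0=\frac{\pi}{4l^5}\sum_{j=1,3,\dots}(3+3\pi jl+\pi^2j^2l^2)e^{-\pi jl}.$$

Thus $a_2^0=0.002811$ and $a_3^0=3.1\times10^{-5}$, to the digits shown, and $\sum_{l\ge4}l^2a_l^0<9\times10^{-6}$. The corrections are alternating series with decreasing terms. Hence $|a_l-a_l^0|\le bl^{-12}$ and

$$g_4-2g_5\le a_2^0-a_2\le g_4-2g_5+2g_8 .$$

Now use $b/4608\le g_4\le b/4096$, $b/16625\le g_5\le b/15625$ and $8\sum_{l\ge4}l^{-10}<9\times10^{-6}$. For $a_1$, truncate its alternating series at $|j|=3$.

(ii) The square-lattice sum is $Z=\sum_{x\ne0}|x|^{-6}=\pi^3\zeta(3)/8=4.658914$. Subtracting the first shells leaves less than $0.025$ for $N\ge9$ and less than $0.0112$ for $N\ge13$. In particular, $\sum_{|x|^2\ge13}|x|^{-12}<5.1\times10^{-6}$.

With the origin omitted, scaling and (4) give $\omega^0=-3Z/4$ and $c^0=-3Z/32-4a^0$. Restoring the origin and $g$, we find

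$$\omega=\frac1b-\frac4{b+1}+\frac4{b+8}+0.005815-4g_4+8g_5\pm4\times10^{-5}\,b,$$

$$c=\frac1b-\frac4{b+8}+0.051983-8g_5+4g_8+8g_{10}\pm1.1\times10^{-5}\,b. \tag{5}$$

Here $\pm$ bounds the remaining shells, and the two constants are rounded. Since $0<\partial_bg_N\le N^{-6}$, all shells with $N\ge4$ together contribute less than $0.004$ to either derivative. So $\omega$ strictly decreases on $(0,\frac12]$ and $c$ strictly decreases on $(0,4]$. Substitution shows the sign changes in the stated intervals.

On $[\frac12,8]$ the first three terms of $\omega$ sum to less than $-0.012$. On $[4,8]$ the first two terms of $c$ sum to at most $-\frac1{12}$. There are thus no other roots. The bounds on $c$ follow from (5).

(iii) Let $q=e^{-t}$. Jacobi's triple product reads

$$\vartheta_t(\xi)=\sum_{j\in\mathbb Z}q^{j^2}\cos jk=\prod_{j\ge1}(1-q^{2j})\big[(1-q^{2j-1})^2+2q^{2j-1}(1+\xi)\big],$$

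with $\xi=\cos k$. Therefore $h_t(\xi)=[\vartheta_t(\xi)-\vartheta_t(-1)]/(1+\xi)$ is a power series in $1+\xi$ with nonnegative coefficients. The first two are $2(q-4q^4+9q^9-\cdots)$ and $4q^4-24q^9+\cdots$. For $t\ge\frac12$ they are at least $2(q-4q^4)>0$ and $2q^4$.

Use $|x|^{-6}=\int_0^\infty\frac{t^2}2e^{-t|x|^2}dt$ and put

$$I_j=\int_{1/2}^\infty\frac{t^2}2e^{-jt}dt=j^{-3}e^{-j/2}\Big(1+\frac j2+\frac{j^2}8\Big).$$

Then

$$\begin{aligned}R^0=\int_0^\infty\frac{t^2}2h_t(\xi_1)h_t(\xi_2)\,dt&\ge4(I_2-8I_5+16I_8)+4(I_5-4I_8)(2+\xi_1+\xi_2)\\&\ge0.35+0.009\,(2+\xi_1+\xi_2).\end{aligned}$$

In $R-R^0$, the shell $N=2$ contributes $-4g_2$. The shell $N=5$ contributes $32g_5-8g_5(2+\xi_1+\xi_2)$, and $8g_5<0.009$. The other odd shells contribute nonnegatively. The other even shells cost at most

$$b\Big(\frac{64}{8^6}+\frac{72}{10^6}+\frac1{72}\cdot\frac{0.025}{8}\Big)<0.0004\,b,$$

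where we used $x_1^2x_2^2N^{-6}\le N^{-3}/72$ for $N\ge18$. Take $R_0=0.35-4g_2+32g_5-0.0004\,b$ and add (5). $\square$

We measure departures from the three crystals by

$$\mathcal D_1=\langle(n-1)^2\rangle,\qquad \mathcal D_2=X+\gamma_{10},\qquad \mathcal D_4=\Pi+\gamma_{10}+\gamma_{11}+\gamma_{22}.$$

**Lemma 3.** *With $b$ and $m$ as in Theorem 1, $\mathcal E-e_m\ge\kappa\mathcal D_m$.*

*Proof.* First let $b\le\frac52$. The bounds on $F_l$ and $a_3>0$ give $A(k)-\omega\ge\frac J2(1+\cos k)$, where $J=4a_1-16a_2-4\tau>0$. By (3),

$$\mathcal E-e_1\ge\omega(\gamma_{00}-1)+JX,\qquad\text{equivalently}\qquad \mathcal E-e_2\ge(J+\omega)X-\omega\gamma_{10}.$$

The first form settles $b<b_1$. Evaluating (3) on the patterns gives

$$c=2a_0-\omega+4\sum_{j\ge1}a_{4j}.$$

Together with $\omega=A(\pi)$, this implies $J+\omega\ge c-12a_2-4a_3-5\tau>0$. The second form then settles $b_1<b\le\frac52$.

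For larger $b$, summing (3) against $S$ gives

$$\mathcal E\ge4R(0)+(2a_0-\omega)\gamma_{00}+4\sum_{l\ge1}a_l\gamma_{l0}+R_0\Pi .$$

The sum-to-product formulas and $|\sin j\phi|\le j|\sin\phi|$ imply

$$|\gamma_{4j,0}-\gamma_{00}|\le j^2Y,\qquad |\gamma_{4j+2,0}-\gamma_{20}|\le j(j+1)Y,$$

$$\gamma_{4j-1,0}+\gamma_{4j+1,0}\le2\gamma_{10}+2j^2Y .$$

For $l\ge4$ we may thus replace $\gamma_{l0}$ by $\gamma_{00}$, $\gamma_{20}$ or $0$, with error at most $2\gamma_{10}+l^2Y/6$. We also drop $a_3\gamma_{30}\ge0$. Every step is exact on the patterns with $m=2,4$, and we obtain

$$\mathcal E-e_4\ge c(\gamma_{00}-4)+4a(\gamma_{20}-2)+(4a_1-\tau)\gamma_{10}+R_0\Pi-\tau Y. \tag{6}$$

Lemma 1 absorbs the last term, because $a':=4a-288\tau>0$.

For $\frac52\le b<b_2$, Eq. (6) gives

$$\mathcal E-e_2\ge cX+a'K_1+(R_0-32a)\Pi+(4a_1-\tau-c-64a)\gamma_{10}.$$

All coefficients are positive, since $4a_1>0.27$, $0<c<0.072$ and $64a<0.181$.

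For $b>b_2$ we have $c<0$, and we insert $\gamma_{00}-4=\Pi-2\gamma_{10}-\gamma_{11}$. For $b\le6$, with $K=K_1$,

$$\mathcal E-e_4\ge a'K+(R_0+c-32a)\Pi+(4a_1-2c-\tau-64a)\gamma_{10}+|c|\gamma_{11}.$$

For $6\le b\le8$, with $K=(K_1+4K_2)/5$,

$$\mathcal E-e_4\ge a'K+(R_0+c-16a)\Pi+(4a_1-2c-\tau-32a)\gamma_{10}+(|c|-28.8a)\gamma_{11}.$$

Lemma 2 again makes every coefficient positive.

- The lower bounds for the coefficients of $\Pi$ decrease with $b$. At $b=6$ and $b=8$, respectively, they exceed $0.001$.
- We have $4a_1-2c\ge\frac4{b+1}-\frac2b-0.052$. This exceeds $0.186$ in the first range and $0.142$ in the second.
- On $[6,8]$, $|c|>0.067$ and $28.8a<0.066$.

Finally, (1) gives $\gamma_{22}\le2K+15\Pi+2\gamma_{10}+\gamma_{11}$. $\square$

We now turn Lemma 3 into a Peierls condition [16] for real amplitudes $z_x$, with $n_x=z_x^2$ and no constraint on the mass. Label the patterns of the selected crystal by $\sigma$, and let $z^\sigma\ge0$ be their amplitudes. Define

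$$G^\infty(z)=\frac\alpha2\sum_{x,y}w(x-y)z_x^2z_y^2-\alpha e_m\sum_xz_x^2,$$

$$D_x(z)=\min_\sigma\max_{|y-x|_\infty\le4}\big||z_y|-z_y^\sigma\big|.$$

Here $x$ runs over one period and $y$ over $\mathbb Z^2$.

**Lemma 4.** *If $\sup|z_x|\le C$, then $G^\infty(z)-G^\infty(z^\sigma)\ge\kappa\sum_xD_x(z)^2$.*

*Proof.* Write $\mathcal D_m$ as an average of nonnegative local terms. These are $(n_x-1)^2$, or $(n_x+n_y-2)^2$ on bonds, or $(P_x-4)^2$, together with the products $n_xn_y$ that occur in it. This defines $\mathcal D_m$ at any mean occupation $t$. By scaling and Lemma 3,

$$G^\infty(z)-G^\infty(z^\sigma)=\frac{\alpha L^2}2\big[t^2(\mathcal E(n/t)-e_m)+e_m(t-1)^2\big]\ge\kappa L^2\mathcal D_m(n).$$

An array on $\mathbb Z^2$ whose local terms all vanish is a pattern. This is clear for $m=1,2$. For $m=4$, every plaquette has exactly one occupant, of mass $4$. If the origin is occupied, the mixed differences of $P$ give $n_{\pm2,0}+n_{0,\pm2}=4$ for all signs. Up to a rotation, $(\pm2,0)$ are then occupied and $(0,\pm2)$ are empty. This forces $(\pm1,\pm2)$ to be occupied, and iteration gives $\Lambda_4$.

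Near a pattern, $D_x^2$ is bounded by a constant times the nearby local terms. Indeed, each nominally empty site occurs in a product with an occupied one, which controls its occupation linearly. The squared terms then control the occupied sites.

The same bound holds for all bounded arrays, with some finite radius and constant. Otherwise, take violations with radius and constant tending to infinity. A subsequence converges pointwise to an array whose local terms vanish, hence to a pattern, which is a contradiction. Summing over $x$ proves the lemma. $\square$

*Proof of Theorem 1.* Below, $o(1)$ refers to $V_0\to\infty$. All estimates are uniform in $L$ and locally uniform in $b$.

Let $Q_x$ be the unit cell centered at $x$. Let $p>0$ be the $\mathbb Z^2$-periodic ground state of $-\frac12\Delta+V$, normalized on one cell, with eigenvalue $E_0$. By reflection symmetry it is also the Neumann ground state of a cell. The harmonic approximation [17] gives $E_0=O(\sqrt{V_0})$ and a Neumann gap $\Gamma\to\infty$. In particular, $p^2$ concentrates at the wells. Decompose any real $u$ as $u=\zeta_xp+v$ on $Q_x$, with $v\perp p$ there. Then

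$$T(u):=\int\Big(\tfrac12|\nabla u|^2+(V-E_0)u^2\Big)=\tfrac12\int p^2|\nabla(u/p)|^2\ge\Gamma\|v\|^2. \tag{7}$$

Fix a smooth partition of unity by translates $\theta_x\ge0$, with $\theta_x=1$ near $x$ and support in $|r-x|_\infty<\frac34$.

We first construct the candidate. Let $\psi_*>0$ minimize $E$ among $\Lambda_m$-periodic functions, with chemical potential $E_0+\mu$. The normalized trial function $p\sum_x\theta_xz_x^\sigma$ has energy per site $E_0+\alpha e_m/2+o(1)$. By (7) and Lemma 3, the interaction energy of $\psi_*$ per site is at least $\alpha e_m/2-o(1)$. Hence $T(\psi_*)=o(1)$ per cell and $\mu=\alpha e_m+o(1)$. By Lemma 4, after a translation the cell masses tend to $m\mathbf 1_{\Lambda_m}$.

For each pattern $\sigma$ choose a corresponding symmetry image $\psi_\sigma$ of $\psi_*$, with potential $\Phi_\sigma$. Then

$$\|\psi_\sigma-z_x^\sigma p\|_{L^2(Q_x)}=o(1).$$

Now let $\psi$ be any $L$-periodic minimizer. Its modulus is also a minimizer and is strictly positive, so its phase is constant. We take $\psi>0$.

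The cell masses of $\psi$ are uniformly bounded. Indeed, the trial energy bounds its chemical potential by $E_0+C$. Let $Q_x$ carry the largest mass $n_{\max}$, and test the GP equation with $\chi^2\psi$, where $\chi=e^{-|r-x|}$. Since $T\ge0$,

$$\kappa n_{\max}^2\le\int\Phi\chi^2\psi^2\le C\int\chi^2\psi^2\le Cn_{\max}.$$

We compare $\psi$ with a patchwork of the crystals. Put $z_x=\int_{Q_x}p\psi$, and let $\sigma(x)$ attain $D_x(z)$. A bond with different labels at its ends is a *wall*, and $B$ is the number of walls. Set

$$\bar\psi=\sum_x\theta_x\psi_{\sigma(x)},\qquad \bar z_x=z_x^{\sigma(x)},\qquad u=\psi-\bar\psi,$$

and decompose $u$ into $\zeta$ and $v$ as in (7). Then $\bar z+\zeta=z+o(1)$ uniformly.

Distinct patterns differ by at least $1$ somewhere in every $4\times4$ block. So wherever $D_x(\bar z+\zeta)<\frac14$, the nearest pattern is $\sigma(x)$, and $|\zeta_x|\le D_x(\bar z+\zeta)$ because $z_x\ge0$. Elsewhere $|\zeta_x|\le C$. Every wall has an end at which $D_x(\bar z+\zeta)\ge\frac14$. Lemma 4 therefore gives

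$$G^\infty(\bar z+\zeta)-G^\infty(z^\sigma)\ge\kappa(\|\zeta\|^2+B). \tag{8}$$

Let $G=E-(E_0+\mu)\|\cdot\|^2$. We compare the polynomials $G(\bar\psi+u)$ and $G^\infty(\bar z+\zeta)$ order by order. The influence of distant walls is measured by

$$\beta_x=\sum_y(1+|y|)^{-6}\,\mathbf 1[\sigma(x+y)\ne\sigma(x)].$$

For fixed $y$, at most $|y|_1B$ sites $x$ contribute. Hence $\sum\beta_x\le CB$ and $\sum\beta_x^2\le CB$. Let $\bar\Phi$ be the potential of $\bar\psi$. On the support of $\theta_x$, the difference $\bar\Phi-\Phi_{\sigma(x)}$ and its gradient are $O(\beta_x)$. Its value at $x$ is

$$U_x+o(1)\beta_x,\qquad U_x=\alpha\sum_yw(x-y)\big[\bar z_y^2-(z_y^{\sigma(x)})^2\big].$$

*Order zero.* Split $G$ and $G^\infty$ into cell contributions, using the second form of $T$ in (7). The preceding estimates give

$$G_x(\bar\psi)-G_x(\psi_{\sigma(x)})=G_x^\infty(\bar z)-G_x^\infty(z^{\sigma(x)})+o(1)\beta_x .$$

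The numbers $G_x(\psi_\sigma)-G^\infty_x(z^\sigma)$ are $o(1)$. By symmetry, their sum over a $4\times4$ block does not depend on $\sigma$. In a tiling by such blocks, at most $B$ blocks have a nonconstant label. Thus

$$G(\bar\psi)-G(\psi_\sigma)=G^\infty(\bar z)-G^\infty(z^\sigma)+o(1)B .$$

*Order one.* Subtract the GP equation of each $\psi_{\sigma(x)}$, tested with $\theta_xu$. With $f_x=\psi_{\sigma(x)}/p$, this gives

$$G'(\bar\psi)u=\int p^2\sum_x\nabla\theta_x\cdot\Big(f_x\nabla\frac up-\frac up\nabla f_x\Big)+2\sum_x\int\theta_xu\,\psi_{\sigma(x)}(\bar\Phi-\Phi_{\sigma(x)}).$$

The first integrand vanishes away from walls, because $\sum\nabla\theta_x=0$. On the support of $\nabla\theta_x$, both $pf_x$ and $p\nabla f_x$ have $L^2$ norm $o(1)$. The first integral is thus $o(1)\sqrt B\,(T(u)^{1/2}+\|u\|)$. The second term equals

$$2\sum_x\zeta_x\bar z_xU_x+o(1)\sqrt B\,\|u\|,$$

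and this sum is exactly $(G^\infty)'(\bar z)\zeta$.

*Higher orders.* These consist of $T(u)$, the term $-\mu\|u\|^2$, and interaction integrals with at least two factors $u$. By Young's inequality, each interaction integral is bounded by a constant times the $L^2$ norms of any two factors and the largest cell norms of the other two. Replacing $u$ by $\zeta p$ therefore costs at most $C\|v\|\|u\|$. Next replace $\bar\psi$ by $\bar zp$, $p^2$ by point masses, and $\mu$ by $\alpha e_m$. This costs $o(1)\|\zeta\|^2$ and produces the higher orders of $G^\infty$.

Adding all orders and using (8) and the minimality of $\psi$,

$$0\ge G(\psi)-G(\psi_\sigma)\ge\kappa(\|\zeta\|^2+B)+T(u)-C\|v\|\|u\|-o(1)\big(\|u\|^2+B+T(u)\big).$$

Here $\|u\|^2=\|\zeta\|^2+\|v\|^2$ and $T(u)\ge\Gamma\|v\|^2$. For large $V_0$ this forces $B=0$ and $u=0$, so $\psi$ is one of the $\psi_\sigma$.

The $\psi_\sigma$ have equal energies, so all of them are minimizers. A symmetry preserving $\Lambda_m$ maps $\psi_*$ to a minimizer with the same pattern, which must be $\psi_*$. $\square$

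We turn to the superfluid-fraction tensor $\hat f$. Let $E(\mathbf q)$ be the least energy per particle of a $\Lambda_m$-periodic amplitude when $\nabla$ is replaced by $\nabla+i\mathbf q$. The tensor is defined by $E(\mathbf q)-E(0)=\frac12\mathbf q\cdot\hat f\mathbf q+o(|\mathbf q|^2)$.

As $\mathbf q\to0$, Theorem 1 and elliptic regularity show that the minimizing amplitudes converge uniformly to $\psi_*$, up to translations and phases. They thus have the form $\sqrt\rho\,e^{i\chi}$ with $\chi$ periodic. Their energy is that of $\sqrt\rho$ plus the spatial average $\frac12\langle\rho|\mathbf q+\nabla\chi|^2\rangle$. This recovers the known formula [5]

$$\mathbf q\cdot\hat f\mathbf q=\min_{\chi\ \rm periodic}\big\langle\psi_*^2\,|\mathbf q+\nabla\chi|^2\big\rangle. \tag{9}$$

Following Ref. [4], the anisotropy parameter $\eta$ is the difference of the two eigenvalues divided by their sum.

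**Theorem 2.** *In the setting of Theorem 1, $\hat f$ is positive definite and diagonal in the lattice axes. As $V_0\to\infty$,*

$$\ln f_{ii}=-\Big(\frac{2\ell_i}{\pi}+o(1)\Big)\sqrt{V_0},$$

*where $(\ell_1,\ell_2)=(1,1)$, $(2,2)$ and $(2,3)$ for $\nu=1$, $\frac12$ and $\frac14$. The first two crystals have $\eta=0$. The rhombic crystal has*

$$\eta=1-\exp\big[-(2/\pi+o(1))\sqrt{V_0}\,\big].$$

*Proof.* Positivity follows from (9) and $\psi_*>0$. Each $\Lambda_m$ is invariant under $x_1\to-x_1$, so $f_{12}=0$. For $m=1,2$, a quarter-turn also gives $f_{11}=f_{22}$.

The listed integers are $\ell_i=\min\{|y|_1:y\in\Lambda_m,\ y_i\ne0\}$. Put $\lambda=\sqrt{V_0}$, $W=2V/V_0$ and

$$\phi_y(r)=\sum_{j=1,2}\int_0^{|r_j-y_j|}|\sin\pi t|\,dt,\qquad d=\min_{y\in\Lambda_m}\phi_y .$$

For the upper bound we use Agmon's method [18]. The empty wells need separate care. Adding a small amplitude at one empty site in Lemma 4 shows that the limiting value of $\Phi-\mu$ there is positive. Hence $\Phi-\mu\ge\kappa$ on squares of small half-width $\delta$ around the empty wells. Constants may now depend on $\delta$.

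Define $d_\delta$ like $d$, but multiply the integrand by $1-\delta$ and set it to zero within $\delta$ of the integers. Then $d_\delta=d+O(\delta)$ and $\frac12\lambda^2|\nabla d_\delta|^2\le(1-\delta)V$. The gradient vanishes on the squares around all wells. For $u=e^{\lambda d_\delta}\psi_*$, the GP equation gives, over one period,

$$T(u)+\int\big(\Phi-\mu-\tfrac12\lambda^2|\nabla d_\delta|^2\big)u^2=0 .$$

Localize with $\chi_0^2+\chi_1^2=1$, where $\chi_0$ is supported in the squares and equals $1$ near their centers. The localization error is a potential bounded by $CV/V_0$. On $\chi_1u$, the remaining potential $\delta V-E_0-C$ tends to infinity. On $\chi_0u$, the error is at most

$$CV_0^{-1}\big[T(\chi_0u)+E_0\|\chi_0u\|^2\big].$$

It is absorbed by $T$ and, at empty wells, by $\Phi-\mu\ge\kappa$. Only the occupied squares can contribute negatively, and there $u=\psi_*$. Consequently

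$$\int e^{2\lambda d_\delta}\psi_*^2\le C. \tag{10}$$

We have $\phi_y+\phi_{y'}\ge\frac2\pi|y-y'|_1$. The sets $\{\phi_y\le\ell_i/\pi-\delta\}$, $y\in\Lambda_m$, are therefore disjoint for different $y_i$. Choose a smooth periodic $\chi$, independent of $V_0$, with $r_i+\chi=y_i$ on each set. Then (9) and (10) give

$$f_{ii}\le C\exp[-\lambda(2\ell_i/\pi-O(\delta))].$$

For the lower bound set $h=-\lambda^{-1}\ln\psi_*$. Since $|\Delta\psi_*|\le C\lambda^2\psi_*$, the Harnack and interior gradient estimates at scale $1/\lambda$ make $h$ uniformly Lipschitz. Concentration of the mass then implies $h\to0$ on $\Lambda_m$. The GP equation reads

$$|\nabla h|^2-\lambda^{-1}\Delta h=W+o(1).$$

By weak lower semicontinuity, every uniform limit satisfies $|\nabla h|\le\sqrt W$.

Join $0$ to a point $y\in\Lambda_m$ with $y_i\ne0$ by a path of $\ell_i$ lattice bonds. The integral of $\sqrt W$ along a bond is $2/\pi$, so $h\le\ell_i/\pi+O(\delta)+o(1)$ within distance $\delta$ of the path. Along every translate of the path, $r_i+\chi$ changes by $y_i$. By the Cauchy–Schwarz inequality, its Dirichlet integral over this neighborhood is at least $\kappa$. Thus

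$$f_{ii}\ge\kappa\exp[-\lambda(2\ell_i/\pi+O(\delta)+o(1))].$$

Let $V_0\to\infty$ and then $\delta\to0$. Finally, for $m=4$, $1-\eta=2f_{22}/(f_{11}+f_{22})$. $\square$

In the rhombic crystal an atom crosses two barriers to reach the next droplet in its row, and three to reach another row. The superflow therefore becomes one-dimensional, along a spontaneously chosen lattice axis. The oblique principal axis reported for $\nu=1/4$ in Ref. [4] is incompatible with the mirror symmetry of the perfect crystal.

Equation (4) also decides between the rhombic and square arrangements at $\nu=1/4$ for other interactions. For the kernel $|x|^{-s}$ with $s>2$, the product formula for $\vartheta_t$ shows that

$$a_l\propto\int_0^\infty t^{s/2-1}\,\vartheta_t(-1)\,e^{-tl^2}\,dt>0\qquad(l\ge1).$$

The rhombic arrangement is thus strictly lower for every summable power, including the dipolar one. This agrees with the star order seen numerically in dipolar lattice gases [10]. The threshold $s=3$ stated in Ref. [4], based on a few neighbor shells, does not survive the full sum.

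In summary, we have determined the deep-lattice phase diagram of the Rydberg-dressed GP model for $r_c\le\sqrt2$, together with the tunneling exponents of its superfluid tensor. On tori with $L\in4\mathbb N$, any other ground state at a given radius, including filling $1/3$, disappears above a finite depth unless that radius is one of the two critical ones. The proof gives no numerical value for this depth, and it does not address weak lattices or fluctuations beyond mean-field theory.
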